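\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\lcx}{\preccurlyeq_{\mathrm{cx}}}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title{Sums of Uniform Random Variables and Convex Order:\\ A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mao, Wang and Wang proved that, for $n\ge 3$, the possible distributions of a sum of $n$ standard uniform random variables are exactly those dominated by $\U[0,n]$ in convex order. We give a short and self-contained proof. On a finite grid, we fix the distribution of the sum and fit the margins by least squares; a counting argument shows that the fit is exact. No result on mixability is used, and there is no induction or reduction to two-point distributions. The same argument covers identical margins with a density between two positive constants $m\le M$ on an interval, in every dimension $n\ge 1+2M/m$.
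\end{abstract}

\section{Introduction}

A basic problem on distributions with given margins is to find the possible laws of a sum when the dependence among the summands is left free. For a distribution $F$ on $\R$ with finite mean, let
$$
\D_n(F)=\{\text{law of } X_1+\dots+X_n:\ X_i\sim F,\ i=1,\dots,n\},
$$
where the random variables live on an atomless probability space. This set is central to risk aggregation under dependence uncertainty; see \citet{BJW14}. Even the question of whether it contains a point mass, in which case $F$ is called \emph{$n$-completely mixable}, is difficult. That question was settled for uniform distributions by \citet{GR81} and for monotone densities by \citet{WW11,WW16}.

Convex order gives a necessary condition: $\D_n(F)$ lies in the set $\C_n(F)$ of distributions dominated in convex order by the law of $nZ$, where $Z\sim F$. For $F=\U[0,1]$ and $n=2$ the inclusion is strict \citep{MW15}, and $\D_2(F)$ has recently been described through joint tail bounds by \citet{CK26}. The main theorem of \citet{MWW19} states that, for $F=\U[0,1]$ and every $n\ge3$, the two sets are equal.

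The proof in \citet[Section 4]{MWW19} is the only one we know of. It starts from two-point distributions, for which $\U[0,1]$ is split, in three parameter regimes, into two pieces with monotone densities. The pieces are completely mixable by the theorem of \citet{WW16}, which has a substantial proof of its own. An induction on the number of atoms, with two further cases, reaches all finitely supported distributions, and a weak limit completes the argument.

In Section \ref{sec:main} we prove the theorem directly. We work on a finite grid, prescribe the law of the sum, and choose the random vector whose average margin is closest to the desired one. At the optimum, nothing is gained by moving one unit from one coordinate to another. This single fact, together with a count, forces the error in the distribution function to change sign at most once, and convex order then forces it to vanish. The dimension enters only through the inequality $n-1\ge2$. In Section \ref{sec:app} we apply the same proof to non-uniform margins, which confirms a case of a conjecture of \citet{MWW19}.

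The individual devices are familiar. Discretization followed by a weak limit is standard in this area; see \citet{W15}, \citet{MWW19} and, for two summands, \citet{CK26}. Unit transfers are classical in majorization \citep{MOA11}, and our least-squares criterion is the Cram\'er distance. Local improvement of a coupling also underlies the rearrangement algorithm of \citet{PR12}, which keeps the margins and improves the sum; we keep the sum and improve the margins. The contribution of this paper is the argument of Lemma \ref{lem:grid}.

\section{Preliminaries and notation}

For integrable random variables $Y$ and $Z$, we write $Y\lcx Z$ if $\E[\phi(Y)]\le\E[\phi(Z)]$ for all convex $\phi:\R\to\R$. In that case $\E[Y]=\E[Z]$, and if $Z$ takes values in a compact interval, then so does $Y$ almost surely (let $\phi$ be the distance to the interval). We put $x_+=\max\{x,0\}$ and abbreviate
$$
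\D_n^{\U}=\D_n(\U[0,1]),\qquad \C_n^{\U}=\C_n(\U[0,1]).
$$
The inclusion $\D_n(F)\subset\C_n(F)$ follows by taking expectations in
\begin{equation}\label{eq:jensen}
\phi(X_1+\dots+X_n)\le\frac1n\sum_{i=1}^n\phi(nX_i),\qquad \phi \text{ convex}.
\end{equation}

Throughout, $V$ is uniform on $[0,1)$ and independent of all other random variables. We discretize by the usual random rounding $x\mapsto\lfloor x+V\rfloor$, for which
\begin{equation}\label{eq:round}
\p(\lfloor x+V\rfloor=k)=(1-|x-k|)_+,\qquad x\in\R,\ k\in\mathbb Z.
\end{equation}

\begin{lemma}\label{lem:round}
If $Y$ and $Z$ are bounded and $Y\lcx Z$, then $\lfloor Y+V\rfloor\lcx\lfloor Z+V\rfloor$.
\end{lemma}

\begin{proof}
Let $\phi$ be convex. By \eqref{eq:round}, $\psi(x)=\E[\phi(\lfloor x+V\rfloor)]$ is the linear interpolation of $\phi$ between consecutive integers. Hence $\psi$ is convex, and $\E[\psi(Y)]\le\E[\psi(Z)]$.
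\end{proof}

\section{Sums of at least three standard uniform random variables}\label{sec:main}

We begin with the discrete problem. Let $N$ be a positive integer, $U\sim\U[0,1]$ and $W=\lfloor NU+V\rfloor$. By \eqref{eq:round}, $W$ takes values in $\{0,\dots,N\}$, and its probabilities $w_k=\p(W=k)$ are
\begin{equation}\label{eq:w}
w_0=w_N=\frac1{2N},\qquad w_k=\frac1N\quad\text{for } 0<k<N.
\end{equation}

\begin{lemma}\label{lem:grid}
Let $n\ge3$, and let $Y$ take values in $\{0,\dots,N\}$ and satisfy $Y\lcx W$. Then there exist $X_1,\dots,X_n$, each distributed as $W$, whose average is distributed as $Y$.
\end{lemma}

\begin{proof}
Consider the random vectors $X=(X_1,\dots,X_n)$ in $\{0,\dots,N\}^n$ whose average is distributed as $Y$. One of them is $(Y,\dots,Y)$, so their laws form a non-empty compact subset of a finite-dimensional space. Let $I$ be uniform on $\{1,\dots,n\}$ and independent of $X$, and put
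$$
h(k)=\p(X_I\ge k)-\p(W\ge k),\qquad k=0,\dots,N+1.
$$
Then $h(0)=h(N+1)=0$ and
\begin{equation}\label{eq:diff}
\p(X_I=k)=w_k+h(k)-h(k+1),\qquad k=0,\dots,N.
\end{equation}
Choose $X$ to minimize $\sum_k h(k)^2$. We will show that $h\le0$. Since $\sum_k h(k)=\E[Y]-\E[W]=0$, this gives $h=0$, so that $X_I$ is distributed as $W$. Putting the coordinates of $X$ in an independent, uniformly random order then yields the required vector.

Let
$$
R=\{k:h(k)>0\}\cup\{N+1\},
$$
and let $x=(x_1,\dots,x_n)$ denote any point with $\p(X=x)>0$.

\medskip\noindent
\emph{Step 1: a unit transfer.} We claim that
\begin{equation}\label{eq:key}
x_i\in R\ \Longrightarrow\ x_j+1\in R\qquad\text{for all } i\ne j.
\end{equation}
Suppose that $x_i\in R$ and $x_j+1\notin R$. Then $x_i>0$, $x_j<N$ and $h(x_i)>0\ge h(x_j+1)$. Move a small probability $n\varepsilon$ from $x$ to the point obtained by lowering $x_i$ by one and raising $x_j$ by one. The law of the average does not change. The value $h(x_i)$ falls by $\varepsilon$, the value $h(x_j+1)$ rises by $\varepsilon$, and the other values of $h$ stay the same. For small $\varepsilon>0$ this lowers $\sum_k h(k)^2$, a contradiction.

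\medskip\noindent
\emph{Step 2: a count.} As $k$ runs from $0\notin R$ to $N+1\in R$, it enters $R$ once more often than it leaves. Thus the subsets
$$
A=\{k: k\in R,\ k+1\notin R\},\qquad B=\{k: k\notin R,\ k+1\in R\}
$$
of $\{0,\dots,N\}$ satisfy $|B|=|A|+1$. If $k\in A$, then $0<k<N$ and $h(k)>0\ge h(k+1)$. If $k\in B$, then $h(k)\le0\le h(k+1)$. By \eqref{eq:w} and \eqref{eq:diff},
$$
\p(X_I=k)>\frac1N\quad\text{for } k\in A,\qquad \p(X_I=k)\le\frac1N\quad\text{for } k\in B.
$$
Now suppose that $x_i\in A$, and let $j\ne i$. Since $x_i\in R$, \eqref{eq:key} gives $x_j+1\in R$. Since $x_i+1\notin R$, \eqref{eq:key} with $i$ and $j$ interchanged gives $x_j\notin R$. So whenever one coordinate of $x$ is in $A$, the other $n-1$ are in $B$. If $A$ were non-empty, we would therefore have
\begin{equation}\label{eq:count}
\frac{|A|+1}{N}\ \ge\ \p(X_I\in B)\ \ge\ (n-1)\,\p(X_I\in A)\ >\ \frac{2|A|}{N},
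\end{equation}
which is absurd. Hence $A$ is empty, and $R=\{u+1,\dots,N+1\}$ for some $u\in\{0,\dots,N\}$.

\medskip\noindent
\emph{Step 3: convex order.} Now \eqref{eq:key} says that if one coordinate of $x$ exceeds $u$, then all are at least $u$. Thus the coordinates are all in $[0,u]$ or all in $[u,N]$. The function $t\mapsto(t-u)_+$ is affine on each of these intervals, so $\E[(X_I-u)_+]=\E[(Y-u)_+]$. As $Y\lcx W$,
$$
\sum_{k=u+1}^N h(k)=\E[(X_I-u)_+]-\E[(W-u)_+]\le0.
$$
Every term on the left is positive, so the sum must be empty. Hence $R=\{N+1\}$, that is, $h\le0$.
\end{proof}

The theorem follows by refining the grid.

\begin{theorem}[\citealp{MWW19}]\label{th:main}
The sets $\D_n^{\U}$ and $\C_n^{\U}$ coincide for every $n\ge3$.
\end{theorem}

\begin{proof}
By \eqref{eq:jensen}, we only need to show that the law of any $S\lcx nU$ belongs to $\D_n^{\U}$. Note that $0\le S\le n$ almost surely. For each $N$, put
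$$
Y_N=\lfloor NS/n+V\rfloor,\qquad W_N=\lfloor NU+V\rfloor.
$$
Both take values in $\{0,\dots,N\}$, and $Y_N\lcx W_N$ by Lemma \ref{lem:round}. Dividing the vector of Lemma \ref{lem:grid} by $N$ gives a random vector in $[0,1]^n$ whose coordinates are distributed as $W_N/N$ and whose sum is distributed as $nY_N/N$. Since $[0,1]^n$ is compact, these vectors converge in distribution along a subsequence. As $|W_N/N-U|\le1/N$ and $|nY_N/N-S|\le n/N$, the limit has standard uniform coordinates, and its sum is distributed as $S$.
\end{proof}

\section{An application}\label{sec:app}

\citet{MWW19} conjectured that, for sufficiently smooth margins on bounded intervals, convex order characterizes the law of the sum in all large dimensions. The proof above uses the uniform distribution only to obtain \eqref{eq:count}. It therefore confirms the conjecture for identical margins whose density is bounded away from zero and infinity, with an explicit dimension and with no smoothness assumption.

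\begin{proposition}\label{prop:density}
Let $F$ be a distribution on a bounded interval with a density $f$ satisfying $0<m\le f\le M<\infty$ on that interval. Then $\D_n(F)=\C_n(F)$ for every $n\ge1+2M/m$.
\end{proposition}

\begin{proof}
An affine change of variable preserves $M/m$, so we may take the interval to be $[0,1]$. Repeat Section \ref{sec:main} with $Z\sim F$ in place of $U$. By \eqref{eq:round},
$$
w_k=\int_0^1(1-|Nt-k|)_+\,f(t)\,\mathrm{d}t,
$$
so $w_k\le M/N$ for all $k$, and $w_k\ge m/N$ for $0<k<N$. For non-empty $A$, the chain \eqref{eq:count} becomes
$$
\frac{(|A|+1)M}{N}\ \ge\ \p(X_I\in B)\ \ge\ (n-1)\,\p(X_I\in A)\ >\ \frac{(n-1)m|A|}{N}\ \ge\ \frac{2|A|M}{N},
$$
which is again absurd. The rest of the argument is unchanged.
\end{proof}

For $m=M$ the condition reads $n\ge3$, and Proposition \ref{prop:density} reduces to Theorem \ref{th:main}.

\end{document}
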